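\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\iu}{{\mathrm i}}

\begin{document}

\title{The branch point area theorem by Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abuzyarova and Hedenmalm found an area theorem for the class $\Sigma$ which
involves complete elliptic integrals. Their proof uses potential theory on
Riemann surfaces and a Green function built from theta functions. We prove the
theorem, with its case of equality, by Green's formula in a slit plane, one
residue, and one real integral. The proof gives the exact defect in the
inequality. With a different value of one constant, it also leads to Goluzin's
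sharp estimate of $\psi''/\psi'$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
{\bf Area theorems.}
Let $\Sigma$ be the class of univalent functions
$\psi(z)=z+b_0+b_1z^{-1}+\ldots$ in $\D_e=\{z:|z|>1\}\cup\{\infty\}$, and let
$\diff A=\diff x\,\diff y$. Gr\"onwall's theorem bounds
$\int_{\D_e}|\psi'-1|^2\diff A$ by $\pi$, and the defect is the area of the
omitted set $\C\setminus\psi(\D_e)$. When this area is zero, $\psi$ is called
a {\sl full mapping}.

Abuzyarova and Hedenmalm obtained a counterpart with branch points at infinity
and at a finite point $\zeta\in\D_e$. To state it, put $k=1/|\zeta|$ and
$k'=\sqrt{1-k^2}$. For $0<\lambda<1$, let
$$
\Delta_\lambda=\sqrt{1-\lambda^2\sin^2\theta},\qquad
K(\lambda)=\int_0^{\pi/2}\frac{\diff\theta}{\Delta_\lambda},\qquad
E(\lambda)=\int_0^{\pi/2}\Delta_\lambda\,\diff\theta,
$$
and write $K,E$ for the values at $k$ and $K',E'$ for the values at $k'$.
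The function
$$
h(z)=\left(\frac{\psi'(\zeta)(z-\zeta)}{\psi(z)-\psi(\zeta)}\right)^{1/2},
\qquad h(\zeta)=1,
$$
is holomorphic in the simply connected domain $\D_e$, since the quotient has
no zeros or poles there. For real $c$, we put
$$
\Psi_c(z)=\frac{h(z)\,\psi'(z)}{\psi(z)-\psi(\zeta)}
-\frac{\big(1-(\bar\zeta z)^{-1}\big)^{1/2}}{k'\,(z-\zeta)}
+\frac{c}{k'\,z\,\big(1-(\bar\zeta z)^{-1}\big)^{1/2}},
$$
with principal square roots. The poles at $\zeta$ cancel, so $\Psi_c$ is
holomorphic in $\D_e$, and it vanishes at infinity. The main result of
\cite{AH}, Theorem 3.3, asserts that
\begin{equation}
\int_{\D_e}|\Psi_c(z)|^2\,\frac{\diff A(z)}{|z-\zeta|}
\le\frac{2\pi c\,|\zeta|}{|\zeta|^2-1}
\qquad\text{for}\quad c=\frac{E'}{K'},
\label{AH}
\end{equation}
with equality exactly for the full mappings.

\bigskip

\noindent
{\bf Goluzin's inequality.}
The motivation for (\ref{AH}) was the sharp estimate of Goluzin
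\cite[Ch.~IV, \S3]{Gol}, which may be written
\begin{equation}
\left|\frac{\zeta\psi''(\zeta)}{\psi'(\zeta)}
+\frac{4c|\zeta|^2-2}{|\zeta|^2-1}\right|
\le\frac{4c|\zeta|^2}{|\zeta|^2-1}
\qquad\text{for}\quad c=1-\frac EK .
\label{Gol}
\end{equation}
In this note, {\sl both estimates are derived from Green's formula in the
plane}. The parameter $c$ is left free in Section 2. This results in an area
identity with one extra term, a product of two line integrals. One factor
vanishes for $c=E'/K'$ and the other for $c=1-E/K$.

The underlying idea belongs to Abuzyarova and Hedenmalm: cancel the singularity
of $(\psi-\psi(\zeta))^{-1/2}$ by a harmonic function $Q$ with zero boundary
values, and apply Stokes' theorem. They prove that such a function exists by
means of the Schottky double and an estimate of Beurling. They then compute it
from theta functions on a torus, find the constant in (\ref{AH}) from the
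Bergman kernel, and return to the plane by Landen's transformation. All of
these steps can be omitted, because $\diff Q$ is elementary and can be written
down at the outset.

The boundary relation (\ref{bdry}) which makes this work is an instance of the
classical relation between the kernels of Bergman and Schiffer \cite{BS}.
Measuring the omitted set by means of a fractional power goes back to Prawitz
\cite{Pr}. Among later works, Hedenmalm \cite{Hed} treats one interior branch
point by a weighted Beurling transform. Shimorin \cite{Shi} develops general
branch point area theorems in a Dirichlet space with an indefinite inner
product. We have not compared his results with ours in detail, so we claim no
priority for the by-products of our proof. No result of these papers is used
below.

\section{The area-type identity}

\noindent
{\bf Two differentials.}
Let $t=\zeta/|\zeta|$. Replacing $\psi(z)$ by $\bar t\psi(tz)$ and $\zeta$ by
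$|\zeta|$ turns $\Psi_c(z)$ into $t\Psi_c(tz)$ and preserves
$\zeta\psi''(\zeta)/\psi'(\zeta)$. We may therefore assume that $\zeta=1/k>1$.
The circle $|z|=r$, run counterclockwise, is denoted by $\T_r$, and $\T=\T_1$.

In the doubly connected domain
$U=\C\setminus\big([0,k]\cup[\zeta,+\infty)\big)$, take the principal branches
$$
a(z)=\sqrt{1-kz},\qquad b(z)=\sqrt{1-k/z},
$$
and define the holomorphic differentials
$$
\alpha=\left(c-1+\frac{k'^2}{a^2}\right)\frac{\diff z}{zab},\qquad
\beta=\left(c-1+\frac{k'^2}{b^2}\right)\frac{\diff z}{zab}.
$$
Along $\T$ we have $b=\bar a$, and $\diff z/z$ is purely imaginary. Hence
\begin{equation}
\alpha+\bar\beta=0\qquad\text{along }\T.
\label{bdry}
\end{equation}
We call a function or differential {\sl odd} if it extends smoothly to both
edges of the slit $(\zeta,+\infty)$, with opposite values. Thus $a$, $\alpha$
and $\beta$ are odd.

\begin{prop}
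The function
$$
Q(z)=\int_{-\infty}^z(\alpha+\bar\beta),\qquad z\in U,
$$
where the path starts along the negative axis, is single-valued and odd. It is
$O(|z|^{-1/2})$ at infinity, and it equals a constant $q$ on $\T$.
\end{prop}

\begin{proof}
The differential $\alpha+\bar\beta$ is closed, and it is $O(|z|^{-3/2})$ at
infinity. By (\ref{bdry}), it has no period around $\T$, and its primitive is
constant on $\T$. Integration along the negative axis and then along a circular
arc gives the bound at infinity. The sum of the two edge values of $Q$ has
derivative zero along the slit and tends to zero at infinity, so it vanishes.
\end{proof}

\medskip

\noindent
{\bf An application of Green's formula.}
In $U\cap\D_e$, consider the odd function $f=-2k'h/a$. Since
$a^2=-k(z-\zeta)$ and $k'^2-a^2=kzb^2$, we have
\begin{equation}
f^2=-\frac{4\zeta k'^2\,\psi'(\zeta)}{\psi-\psi(\zeta)},\qquad
\alpha=\left(\frac{c}{zb}-\frac{b}{z-\zeta}\right)\frac{\diff z}{a}.
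\label{f}
\end{equation}
The first formula gives $f'/f=-\frac12\psi'/(\psi-\psi(\zeta))$, and therefore
$$
\eta:=\diff f+\alpha=\frac{k'\,\Psi_c}{a}\,\diff z .
$$
We put
$$
P=f+Q,\qquad\text{so that}\qquad \diff P=\eta+\bar\beta .
$$
Both $\eta$ and $\beta$ are $O(|z-\zeta|^{-1/2})$ at $\zeta$ and
$O(|z|^{-3/2})$ at infinity. In particular, integration of $\diff P$ shows
that $P$ is bounded near $\zeta$. Also, $P$ is odd and tends to zero at
infinity.

Let $1<r<\zeta$, and let $\gamma$ be one of the closed odd differentials
$\bar\eta$, $\beta$, $\bar\beta$. Apply Green's formula to $P\gamma$ in the
part of $U$ where $r<|z|<R$ and $|z-\zeta|>\varepsilon$. The two edges of the
slit cancel, because both factors are odd. The circles
$|z-\zeta|=\varepsilon$ and $|z|=R$ contribute $O(\varepsilon^{1/2})$ and
$O(R^{-1/2})$. In the limit,
\begin{equation}
\int_{|z|>r}(\eta+\bar\beta)\wedge\gamma=-\int_{\T_r}P\gamma .
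\label{green}
\end{equation}
Take $\gamma=\bar\eta=\diff\bar P-\beta$. As $\bar\beta\wedge\bar\eta=0$ and
$\diff A=\frac\iu2\diff z\wedge\diff\bar z$, we get
\begin{equation}
\zeta k'^2\int_{|z|>r}|\Psi_c|^2\frac{\diff A}{|z-\zeta|}
=\frac\iu2\int_{|z|>r}\eta\wedge\bar\eta
=\frac\iu2\int_{\T_r}P\beta-\frac\iu2\int_{\T_r}P\,\diff\bar P .
\label{main}
\end{equation}
We now let $r\to1^+$ in the two terms on the right.

\bigskip

\noindent
{\bf The residue.}
The differential
$$
f\beta=\frac{2\zeta k'h}{zb}\left(c-1+\frac{k'^2}{b^2}\right)
\frac{\diff z}{z-\zeta}
$$
is holomorphic for $|z|>1$, $z\ne\zeta$, and is $O(|z|^{-2})$ at infinity. Its
residue at $\zeta$ is $2c$, since $h(\zeta)=1$ and $b(\zeta)=k'$. Hence
$\int_{\T_r}f\beta=-4\pi\iu c$, and
\begin{equation}
\frac\iu2\int_{\T_r}P\beta\longrightarrow2\pi c+\frac\iu2\,pq,
\qquad\text{where}\quad p=\int_\T\beta .
\label{res}
\end{equation}

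\medskip

\noindent
{\bf The omitted area.}
By univalence, $\psi-\psi(\zeta)$ is bounded away from zero near $\T$, so $f$
and $P$ are bounded there. Since $Q$ is smooth across $\T$ and constant on it,
its tangential derivative on $\T_r$ is $O(r-1)$. An integration by parts gives
\begin{equation}
\int_{\T_r}P\,\diff\bar P-\int_{\T_r}f\,\diff\bar f
=\int_{\T_r}\big(P\,\diff\bar Q-\bar f\,\diff Q\big)\longrightarrow0 .
\label{err}
\end{equation}
The positively oriented curve $\psi(\T_r)$ bounds the closed Jordan domain
$\Omega_r=\C\setminus\psi(\{|z|>r\})$, which does not contain $\psi(\zeta)$.
By (\ref{f}), we have $f=F\circ\psi$ on $\T_r$, where $F(w)$ is a holomorphic
square root of $-4\zeta k'^2\psi'(\zeta)/(w-\psi(\zeta))$ near $\Omega_r$.
Green's formula yields
\begin{equation}
\frac\iu2\int_{\T_r}f\,\diff\bar f=\int_{\Omega_r}|F'|^2\,\diff A
=\zeta k'^2\int_{\Omega_r}
\frac{|\psi'(\zeta)|\,\diff A(w)}{|w-\psi(\zeta)|^3}.
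\label{area}
\end{equation}
As $r\to1^+$, the sets $\Omega_r$ decrease to $\C\setminus\psi(\D_e)$.
Inserting (\ref{res})--(\ref{area}) into (\ref{main}), we obtain the following.

\begin{prop}
\label{identity}
For $\psi\in\Sigma$, $\zeta>1$, and every real $c$,
$$
\int_{\D_e}|\Psi_c|^2\frac{\diff A}{|z-\zeta|}
+\int_{\C\setminus\psi(\D_e)}
\frac{|\psi'(\zeta)|\,\diff A(w)}{|w-\psi(\zeta)|^3}
=\frac{\zeta}{\zeta^2-1}\left(2\pi c+\frac\iu2\,pq\right).
$$
\end{prop}

\section{Applications}

\noindent
{\bf The area-type estimate.}
The only fact about elliptic integrals that the proofs require is
\begin{equation}
(1-\lambda^2)\int_0^{\pi/2}\frac{\diff\theta}{\Delta_\lambda^3}=E(\lambda).
\label{ell}
\end{equation}
It holds because $\Delta_\lambda-(1-\lambda^2)\Delta_\lambda^{-3}$ is the
$\theta$-derivative of $\lambda^2\sin\theta\cos\theta/\Delta_\lambda$.

On the negative axis, $\beta$ is real, and the substitution $z\mapsto1/z$
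turns it into $-\alpha$. Hence
$$
q=Q(-1)=\int_{-\infty}^{-1}(\alpha+\beta)=\int_{-\infty}^0\alpha .
$$
Put $z=-k\tan^2\theta$. Then $a=\Delta_{k'}/\cos\theta$, $b=1/\sin\theta$, and
$\diff z/(zab)=2\,\diff\theta/\Delta_{k'}$. By (\ref{ell}),
$$
q=-2\int_0^{\pi/2}\left(c-\frac{k^2}{\Delta_{k'}^2}\right)
\frac{\diff\theta}{\Delta_{k'}}=2(E'-cK').
$$
So $q=0$ for $c=E'/K'$. After rotating back, Proposition \ref{identity}
becomes the theorem we set out to prove.

\begin{thm}
Let $\psi\in\Sigma$, $\zeta\in\D_e\setminus\{\infty\}$, and $c=E'/K'$. Then
$$
\int_{\D_e}|\Psi_c(z)|^2\frac{\diff A(z)}{|z-\zeta|}
+\int_{\C\setminus\psi(\D_e)}
\frac{|\psi'(\zeta)|\,\diff A(w)}{|w-\psi(\zeta)|^3}
=\frac{2\pi E'}{K'}\,\frac{|\zeta|}{|\zeta|^2-1}.
$$
As the second integrand is positive, $(\ref{AH})$ holds, with equality if and
only if $\C\setminus\psi(\D_e)$ has area zero.
\end{thm}

\medskip

\noindent
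{\bf The pointwise estimate.}
To reach (\ref{Gol}), we make $p$ vanish instead of $q$. Again let $\zeta>1$.
The singularities of $\alpha$ at $0$ and $k$ are of inverse square root type,
so we may shrink $\T$ onto the two edges of $[0,k]$. With $z=k\sin^2\theta$,
we have $a=\Delta_k$, while $b=\iu\cot\theta$ on the upper edge and
$b=-\iu\cot\theta$ on the lower. By (\ref{ell}),
$$
\int_\T\alpha=4\iu\int_0^{\pi/2}\left(c-1+\frac{k'^2}{\Delta_k^2}\right)
\frac{\diff\theta}{\Delta_k}=4\iu\,\big((c-1)K+E\big).
$$
Take $c=1-E/K$. Then $\int_\T\alpha=0$, and $p=0$ by (\ref{bdry}).
Proposition \ref{identity} gives the first of the relations
\begin{equation}
\frac\iu2\int_{\D_e}\eta\wedge\bar\eta\le2\pi c,\qquad
\frac\iu2\int_{\D_e}\beta\wedge\bar\beta=2\pi c,
\label{norms}
\end{equation}
and the second follows from (\ref{green}) with $\gamma=\beta$ and (\ref{res}).

Next, use (\ref{green}) with $\gamma=\bar\beta=\diff Q-\alpha$. As $r\to1^+$,
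we have $\int_{\T_r}P\,\diff Q\to0$ and
$\int_{\T_r}Q\alpha\to q\int_\T\alpha=0$. Moreover, by (\ref{f}),
$$
f\alpha=\frac{2\zeta k'h}{z-\zeta}
\left(\frac{c}{zb}-\frac{b}{z-\zeta}\right)\diff z ,
$$
which is $O(|z|^{-2})$ at infinity and has no pole in $\D_e$ other than
$\zeta$. Since $h'(\zeta)=-\psi''(\zeta)/(4\psi'(\zeta))$ and
$b'(\zeta)=k^3/(2k')$, we find that
$$
\frac\iu2\int_{\D_e}\eta\wedge\bar\beta
=\pi\operatorname{Res}_\zeta(f\alpha)
=\pi\left(2c-k^2+\frac{k'^2}{2}\,
\frac{\zeta\psi''(\zeta)}{\psi'(\zeta)}\right).
$$
By (\ref{norms}) and the Cauchy--Schwarz inequality, this number has modulus at
most $2\pi c$. Multiplication by $2/(\pi k'^2)$ gives Goluzin's inequality
(\ref{Gol}).

\begin{rem}
The change of constant matters. In the arXiv version of \cite{AH}, the
Cauchy--Schwarz inequality is applied with $c=E'/K'$, which yields the
inequality in (\ref{Gol}) with that value of $c$. By Legendre's relation,
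$E'/K'=1-E/K+\pi/(2KK')$, so the resulting disk is strictly larger than
Goluzin's. The last step taken there thus requires an additional argument, such
as the one above. The estimate (\ref{AH}) itself is not affected.
\end{rem}

\end{document}
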